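\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\FF}{\mathcal{F}}


\begin{document}

\title{The Convergence of Halting Probabilities and\\
the Second Turing Jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barmpalias and Lewis-Pye proved that when two halting probabilities are
approximated from below, the ratio of the two errors tends to a limit.
Miller extended this limit to a derivation on the d.c.e.\ reals, whose range
was left open. We show that the limit need not be computable from the halting
problem $\emptyset'$. Every real that is d.c.e.\ relative to $\emptyset'$ is a
derivative. In particular, the limit can be $2$-random, and it can have the
degree of $\emptyset''$.

In the opposite direction, we prove that the ratio fluctuates by more than
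$\eps$ only $O(\eps^{-2})$ times, and that no computable bound of smaller
order holds. Not every $\Delta^0_3$ real is a derivative. These results settle
the arithmetical complexity of the limit and its worst-case number of
fluctuations. They stop short of an exact description of the range, and we
show that no computable bound on fluctuations can provide one.
\end{abstract}

The probability $\Omega$ that a universal prefix-free machine halts on a random
input is the standard example of a real number that is easy to define and
impossible to compute~\cite{Chaitin}. One can approach it from below, by
running more and more programs, but one never knows how large the remaining
error is. Different universal machines give different halting probabilities.
Remarkably, the errors for any two machines are asymptotically proportional.
This paper asks what the constant of proportionality can be.

\section*{The Limit Theorem}

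A real is {\em left-c.e.} if it is the limit of a computable increasing
sequence of rationals. It is {\em d.c.e.} if it is the difference of two
left-c.e.\ reals. Equivalently, it is the limit of a computable sequence of
rationals $\alpha_s$ with $\sum_s|\alpha_{s+1}-\alpha_s|<\infty$~\cite{AWZ}.
We call such a sequence a {\em d.c.e.\ approximation}, and the sum its
{\em variation}. The halting probabilities of universal prefix-free machines
are exactly the random\footnote{Random means Martin-L\"of random: the real
does not belong to $\bigcap_n U_n$ whenever the sets $U_n$ are effectively
open, uniformly in $n$, and $U_n$ has measure at most $2^{-n}$. A real is
$2$-random if it is random relative to $\emptyset'$. See~\cite{DH} for
background.} left-c.e.\ reals in $(0,1)$~\cite{CHKW,KS}. Each of them is
Turing equivalent to $\emptyset'$.

Fix a halting probability $\Omega$, and a computable strictly increasing
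sequence of nonnegative rationals $\Omega_s\to\Omega$. Given a d.c.e.\
approximation $\alpha_s\to\alpha$, consider the {\em error ratio}
$$ r_s=\frac{\alpha-\alpha_s}{\Omega-\Omega_s}. $$
The next theorem is due to Barmpalias and Lewis-Pye~\cite{BL}. We give it in
Miller's formulation for d.c.e.\ reals~\cite{Miller}.
\begin{quote}
{\bf The limit theorem:} the sequence $r_s$ converges, and its limit
$\partial\alpha$ does not depend on the approximations chosen for $\alpha$
and $\Omega$. Moreover, $\partial\alpha>0$ if and only if $\alpha$ is
left-c.e.\ and random.
\end{quote}
The map $\partial$ is linear over the rationals, and $\partial\Omega=1$. Miller
showed that it also obeys the Leibniz rule, and we call its values
{\em derivatives}. Adding a rational to $\alpha$ does not change
$\partial\alpha$. So the positive derivatives are exactly the constants of
proportionality between the error for some universal machine and the error
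for $\Omega$.

\section*{The Range Problem}

Miller~\cite{Miller} observed that a derivative need not be d.c.e., and left
the range of $\partial$ open. Two bounds are easy, and we know of no better
ones in the literature. If $z_s$ is a computable sequence of rationals with
limit $z$, then $\sum_s z_s(\Omega_{s+1}-\Omega_s)$ has derivative $z$. Thus
every $\Delta^0_2$ real is a derivative. On the other hand, $r_s$ is
$\emptyset'$-computable, uniformly in $s$, so every derivative is
$\Delta^0_3$. Is the second jump really needed? It is.
\begin{quote}
{\bf Theorem 1:} every real that is d.c.e.\ relative to $\emptyset'$ is a
derivative.
\end{quote}
For example, the constant of proportionality between two universal machines
can be $\sum_{n\in\emptyset''}4^{-n}$, which has the degree of $\emptyset''$.
It can also be the halting probability relative to $\emptyset'$, which is
$2$-random.

To state an upper bound, let $u$ be a real function on a linearly ordered set.
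Let $N_\eps(u)$, the {\em number of $\eps$-fluctuations} of $u$, be the
supremum of all $m$ for which there are points
\begin{equation}\label{chain}
s_1<t_1\le s_2<t_2\le\cdots\le s_m<t_m
\end{equation}
with $|u(t_i)-u(s_i)|>\eps$ for every $i$. A sequence converges exactly when
all these numbers are finite. The following is therefore a quantitative form
of the limit theorem.
\begin{quote}
{\bf Theorem 2:} for every error ratio $r$ there is a constant $c$ such that
$N_\eps(r)\le c\,\eps^{-2}$ for all $\eps>0$.
\end{quote}

Let $h$ be a computable nondecreasing function from ${\mathbb N}$ to the
positive integers. Write $\FF(h)$ for the set of limits of
$\emptyset'$-computable sequences of rationals $y$ that satisfy
$N_{2^{-k}}(y)=O(h(k))$.\footnote{Without the oracle, classes of this kind
were studied under the name of divergence bounded computability~\cite{RZGB}.}
By Theorem~2, every derivative belongs to $\FF(4^k)$: take a rational $y_s$
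within $2^{-s}$ of $r_s$. By Theorem~1, every member of $\FF(h)$ is a
derivative if $\sum_k h(k)2^{-k}<\infty$, because $y$ then has finite
variation. Neither the base $4$ nor the base $2$ can be improved.
\begin{quote}
{\bf Theorem 3:} if $h(k)/4^k\to0$, then some derivative does not belong to
$\FF(h)$.

{\bf Theorem 4:} if $h(k)/2^k$ is unbounded, then some member of $\FF(h)$ is
not a derivative.
\end{quote}
The reals that are d.c.e.\ relative to $\emptyset'$ all belong to $\FF(2^k)$.
Hence the range of $\partial$ lies strictly between these reals and the
$\Delta^0_3$ reals.

\section*{Our Approach}

Think of $\alpha_s$ as the value $F(\Omega_s)$ of a function $F$ of bounded
variation. Then $r_s$ is the slope of a chord, and $\partial\alpha$ is the
derivative of $F$ at $\Omega$ from the left. The link between randomness and
differentiability goes back to Demuth (see~\cite{BMN}); for its connection
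with the limit theorem, see~\cite{Miller,Titov}.

For Theorem~1, we use the argument of $F$ as an oracle. Suppose that a
computation from the first bits of $x$ asks us to raise the derivative by
$\delta$. We raise the slope by $\delta$ on the dyadic interval determined by
these bits, and we cancel the gain by a downward step at the right end of the
interval. If the bits are not those of $\Omega$, then the approximation leaves
the interval, and no trace of the request remains. If they are, the step is
never taken.

For Theorem~2, we show that a function of bounded variation has few points at
which the slopes of chords fluctuate often. As in the work of Jones, Kaufman,
Rosenblatt and Wierdl~\cite{JKRW}, we compare the slopes with a dyadic
martingale. The exponent $2$ is the one familiar from the inequalities of
L\'epingle~\cite{Lepingle} and Bourgain~\cite{Bourgain}. We need an estimate
that holds for all $\eps$ at once, and we prove it in full. Fluctuations seen
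from $\Omega$ are also seen from all points slightly to its left, where they
can be detected effectively. Too many of them would contradict the randomness
of $\Omega$.

The last two theorems rest on two facts about a fair random walk with steps
of size $\eps$ in a bounded interval. Such a walk can make about $\eps^{-2}$
steps, but it can cross a prescribed gap of width $\eps$ only about
$\eps^{-1}$ times.

\section*{The Construction}

For $x\in[0,1)$, let $x\res n$ be the string of the first $n$ binary digits of
$x$; for dyadic rationals we use the terminating expansion. For a string
$\sigma$, let $[\sigma]=[0.\sigma,\;0.\sigma+2^{-|\sigma|})$. Put
$\omega_n=0.(\Omega\res n)$.

In the proofs of Theorems~1 and~3 we assume that every $\Omega_s$ is a dyadic
rational, and that every $\omega_n$ occurs among the $\Omega_s$. To arrange
this, start with any computable strictly increasing sequence of dyadic
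rationals that begins at $0$ and tends to $\Omega$. Between consecutive terms
$a<b$, insert the finitely many truncations of $b$ that lie in $(a,b)$. If
$a<\omega_n\le b$, then $b\res n=\Omega\res n$, so $\omega_n$ occurs. By the
limit theorem, it now suffices to compute a derivative along the subsequence
$\omega_n$.

We prove Theorem~1. By linearity, we may assume that the given real $z$ lies
in $(0,1)$ and is left-c.e.\ relative to $\emptyset'$.

\begin{enumerate}
\item
Since $\Omega$ computes $\emptyset'$, some machine with oracle $\Omega$
enumerates the rationals in $[0,z)$. Let $c(\sigma)$ be the largest rational
in $[0,1]$ that it enumerates in $|\sigma|$ steps with oracle $\sigma$, or $0$
if there is none. Then $c$ is computable, it does not decrease when $\sigma$
is extended, and $c(\Omega\res n)\to z$. Define $\delta(\sigma)\ge0$ by
$c(\tau)=\sum_{\sigma\preceq\tau}\delta(\sigma)$.

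\item
Let $t_\sigma(x)=x-0.\sigma$ on $[\sigma]$, and $t_\sigma(x)=0$ elsewhere. Put
$$ F(x)=\sum_\sigma\delta(\sigma)\,t_\sigma(x). $$
At a dyadic rational with $n$ digits, all terms with $|\sigma|\ge n$ vanish.
So $\alpha_s=F(\Omega_s)$ is a computable sequence of rationals.

\item
The total variation of $t_\sigma$ is at most $2\cdot2^{-|\sigma|}$, and
$$ \sum_\sigma\delta(\sigma)2^{-|\sigma|}=\int_0^1\lim_n c(x\res n)\,dx\le1. $$
Hence $F$ has total variation at most $2$, and $\alpha_s$ is a d.c.e.\
approximation. Let $\alpha$ be its limit.

\item
We have $F(\omega_n)=\sum_{m\le n}\delta(\Omega\res m)(\omega_n-\omega_m)$.
By monotone convergence,
$\alpha=\sum_m\delta(\Omega\res m)(\Omega-\omega_m)$. Therefore
$$ \alpha-F(\omega_n)=c(\Omega\res n)(\Omega-\omega_n)
   +\sum_{m>n}\delta(\Omega\res m)(\Omega-\omega_m). $$

\item
Since $0\le\Omega-\omega_m\le\Omega-\omega_n$ for $m>n$, this gives
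$$ c(\Omega\res n)\le\frac{\alpha-F(\omega_n)}{\Omega-\omega_n}\le z. $$
Thus $\partial\alpha=z$. \qed
\end{enumerate}

\section*{Counting the Fluctuations}

Let $W(u)=\sup_{\eps>0}\eps^2N_\eps(u)$. Theorem~2 says that $W(r)$ is finite.
For an integrable function $g$ on $[0,1]$ and $x\in(0,1)$, define
$$ R_xg(y)=\frac1{x-y}\int_y^xg \qquad (0\le y<x). $$
\begin{quote}
{\bf The fluctuation inequality:} there is an absolute integer constant $C$
with the following property. If $\int|g|\le1$ and $\lambda$ is a positive
integer, then $W(R_xg)\le C\lambda^3$ for all $x$ outside a set of measure at
most $C/\lambda$.
\end{quote}

We begin with some notation. Let $V(u)$ be the supremum of
$(\sum_i|u(t_i)-u(s_i)|^2)^{1/2}$ over all chains~(\ref{chain}). This is a
seminorm, and it is bounded by the total variation. Clearly
$N_\eps(u+v)\le N_{\eps/2}(u)+N_{\eps/2}(v)$ and $W(v)\le V(v)^2$, so
\begin{equation}\label{sum}
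W(u+v)\le4W(u)+4V(v)^2.
\end{equation}
For an interval $J$, put $\|u\|_J=\sup_J|u|+V(u|_J)$. Then
$\|uv\|_J\le\|u\|_J\|v\|_J$. If $u$ vanishes outside a family of disjoint
intervals $J$, then
\begin{equation}\label{block}
V(u)^2\le4\sum_J\|u\|_J^2.
\end{equation}
Indeed, the pairs $(s_i,t_i)$ inside one $J$ contribute at most $V(u|_J)^2$.
Any other pair contributes at most $2u(s_i)^2+2u(t_i)^2$, and each $J$
contains at most one left point and one right point of such pairs.

In the first four steps of the proof we assume that $|g|\le1$. All implied
constants are absolute. Let $E_ng(x)$ be the average of $g$ on $[x\res n]$,
and let $D_j=E_jg-E_{j-1}g$ for $j\ge1$. The $D_j$ are orthogonal, and
$\sum_j\|D_j\|_2^2\le1$.

\begin{enumerate}
\item
{\em The martingale $M_n=E_ng(x)$ satisfies $W(M)\le512\lambda$ outside a set
of measure $2/\lambda$.}

The size $a_n=|M_{n+1}-M_n|$ of the next step is determined by $x\res n$. The
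sum $Q=\sum_na_n^2$ has expectation at most $1$, so $Q\le\lambda$ outside a
set of measure $1/\lambda$.

Fix $\eta=2^{-k}$ with $k\ge0$. Let $\tau_0=0$, and let $\tau_i$ be the first
$n>\tau_{i-1}$ with $|M_n-M_{\tau_{i-1}}|\ge\eta$. If $|M_t-M_s|>2\eta$, then
some $\tau_i$ lies in $(s,t]$. Call $i$ {\em cheap} if $\tau_i$ is finite and
$\sum_{\tau_{i-1}\le n<\tau_i}a_n^2\le\eta^2/16$.

Given the past up to $\tau_{i-1}$, the probability that $i$ is cheap is at
most $1/16$. To see this, stop the martingale at $\tau_i$, or just before the
sum would exceed $\eta^2/16$, whichever comes first. The displacement has
second moment at most $\eta^2/16$, and its size is at least $\eta$ if $i$ is
cheap.

Let $m=32\lambda4^k$. If $Q\le\lambda$ and $\tau_m$ is finite, then at least
$m/2$ of the indices $1,\dots,m$ are cheap. This has probability at most
$2^m16^{-m/2}=2^{-m}$. Summing over $k$, we find that outside a set of measure
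$2/\lambda$ we have $N_{2^{1-k}}(M)\le32\lambda4^k$ for every $k$. The claim
follows by choosing $k$ with $2^{1-k}\le\eps<2^{2-k}$, since $N_\eps(M)=0$ for
$\eps\ge2$.

\item
Let $J_n=\{y\in[0,x):2^{-n-1}<x-y\le2^{-n}\}$ for $n\ge0$. Put
$T_ng(x)=\|R_xg-E_ng(x)\|_{J_n}$, or $0$ if $J_n$ is empty. We claim that
\begin{equation}\label{orth}
\|T_nD_j\|_2\le32\cdot2^{-|n-j|/2}\,\|D_j\|_2.
\end{equation}

Suppose first that $j\le n$. Then $E_nD_j=D_j$, and $D_j$ has a constant value
$d_I$ on each dyadic interval $I$ of length $2^{-j}$. For $x\in I$, we have
$T_nD_j(x)=0$ unless $I$ has a left neighbor $I^-$ and $x$ is within $2^{-n}$
of it. In that case $R_xD_j$ is monotone on $J_n$, with values between $d_I$
and $d_{I^-}$, so $T_nD_j(x)\le2|d_I-d_{I^-}|$. Hence
$$ \|T_nD_j\|_2^2\le16\cdot2^{-n}\sum_Id_I^2=16\cdot2^{j-n}\|D_j\|_2^2. $$

Suppose next that $j>n$. Then $E_nD_j=0$. On each dyadic interval $I$ of
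length $2^{1-j}$, the function $D_j$ takes opposite values $\pm d_I$ on the
two halves. So $P(y)=\int_0^yD_j$ is a tent of height $2^{-j}|d_I|$ on $I$.
Let $S(x)^2=\sum4^{-j}d_I^2$, where the sum is over the intervals $I$ that
meet $[x-2^{-n},x]$. By~(\ref{block}), $V(P|_{J_n})\le6S(x)$, and thus
$\|P(x)-P\|_{J_n}\le8S(x)$. The function $y\mapsto1/(x-y)$ has norm at most
$2^{n+2}$ on $J_n$. It follows that $T_nD_j(x)\le32\cdot2^nS(x)$. Each $I$ is
counted for a set of $x$ of measure at most $2^{1-n}$, so
$$ \int S^2\le2^{1-n}4^{-j}\sum_Id_I^2=2^{-n-j}\|D_j\|_2^2. $$
This proves~(\ref{orth}).

\item
For every $y$ we have
$R_xg(y)-E_ng(x)=\sum_j(R_xD_j(y)-E_nD_j(x))$, so $T_ng\le\sum_jT_nD_j$.
By~(\ref{orth}) and Young's inequality for sequences,
$\sum_n\|T_ng\|_2^2=O(1)$. Hence $\sum_nT_ng(x)^2\le\lambda$ outside a set of
measure $O(1/\lambda)$.

\item
Write $R_xg=u+v$, where $u=M_n$ on $J_n$. Then $W(u)\le W(M)$, and
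$V(v)^2\le4\sum_nT_ng(x)^2$ by~(\ref{block}). By~(\ref{sum}), if $|g|\le1$
then $W(R_xg)=O(\lambda)$ outside a set of measure $O(1/\lambda)$.

\item
Now assume only that $\int|g|\le1$. We use the Calder\'on--Zygmund
decomposition. Consider the maximal dyadic intervals $I$ on which the average
of $|g|$ exceeds $\lambda$. Their total length is at most $1/\lambda$, and on
each of them that average is at most $2\lambda$. Let $g_1$ be obtained from
$g$ by replacing it with its average on each $I$, and let $g_2=g-g_1$. Then
$|g_1|\le2\lambda$ almost everywhere. By the previous step, applied to
$g_1/(2\lambda)$, we have $W(R_xg_1)=O(\lambda^3)$ outside a set of measure
$O(1/\lambda)$.

\item
The function $B(y)=\int_0^yg_2$ vanishes outside the intervals $I$, and
$\|B\|_I\le8\lambda|I|$. Discard every $I$ together with the interval of the
same length to its right. This removes measure at most $2/\lambda$. For the
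remaining $x$ we have $R_xg_2(y)=-B(y)/(x-y)$. Let $c_I$ be the right endpoint
of $I$. By~(\ref{block}),
$$ V(R_xg_2)^2\le4\sum_{I:\;c_I+|I|\le x}
   \left(\frac{16\lambda|I|}{x-c_I}\right)^2. $$
The integral of the right side is at most $1024\lambda^2\sum_I|I|=O(\lambda)$.
So $V(R_xg_2)^2\le\lambda^3$ outside a set of measure $O(1/\lambda)$.
By~(\ref{sum}), the fluctuation inequality follows. \qed
\end{enumerate}

To pass from most points to the point $\Omega$, we stretch intervals to the
right, a device familiar from~\cite{KS}.
\begin{quote}
{\bf The covering lemma:} let the sets $U_n$ be effectively open, uniformly in
$n$, and let $U_n$ have measure at most $2^{-n}$. Then only finitely many of
them contain an interval of the form $(\Omega-\eta,\Omega)$ with $\eta>0$.
\end{quote}
Let $U_n'$ be the union of the intervals $(a,2b-a)$, over all rationals $a<b$
with $[a,b]\subseteq U_n$. By compactness, the sets $U_n'$ are uniformly
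effectively open. Doubling every component of $U_n$ to the right covers
$U_n'$, so $U_n'$ has measure at most $2^{1-n}$. Since $\Omega$ is random, it
belongs to only finitely many $U_n'$. But it belongs to $U_n'$ whenever
$(\Omega-\eta,\Omega)\subseteq U_n$. \qed

We can now prove Theorem~2. Dividing by an integer, we may assume that
$\alpha_s$ has variation at most $1$. Define
\begin{equation}\label{slope}
g=\frac{\alpha_{s+1}-\alpha_s}{\Omega_{s+1}-\Omega_s}
\quad\mbox{on }[\Omega_s,\Omega_{s+1}),
\qquad g=0\quad\mbox{outside }[\Omega_0,\Omega).
\end{equation}
Then $\int|g|$ is the variation of $\alpha_s$, and $r_s=R_\Omega g(\Omega_s)$.
Let $\lambda_n=2^nC$, and
$$ U_n=\{x\in(0,\Omega):W(R_xg)>C\lambda_n^3\}. $$
This set has measure at most $2^{-n}$. Since $R_xg(y)$ is continuous in $x$
and $y$, membership in $U_n$ is witnessed by a rational $\eps$, a
chain~(\ref{chain}) of rationals, and finitely many strict inequalities. On
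$[0,\Omega_s)$, the function $g$ is a rational step function that we can
compute from $s$. Hence the sets $U_n$ are uniformly effectively open.

If $W(r)$ were infinite, then for every $n$ there would be such a witness at
$x=\Omega$. The same witness works for all $x<\Omega$ that are close enough to
$\Omega$. This contradicts the covering lemma. \qed

\section*{Why the Exponent Is Two}

We prove Theorem~3. A {\em martingale} is a real function $M$ on strings with
$2M(\sigma)=M(\sigma0)+M(\sigma1)$.

First, let $M$ be a bounded computable martingale with rational values, and
suppose that $M(\Omega\res n)\to z$. Then $z$ is a derivative. Indeed, define
$F$ on the dyadic rationals by $F(0)=0$ and
$$ F(0.\sigma+2^{-|\sigma|})-F(0.\sigma)=2^{-|\sigma|}M(\sigma). $$
This function is Lipschitz, so $F(\Omega_s)$ is a d.c.e.\ approximation of
some $\alpha$. The interval $[\omega_n,\Omega)$ is the disjoint union of the
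intervals $[\sigma0]$ for which $|\sigma|\ge n$ and $\sigma1$ is a prefix of
$\Omega$. Hence $(\alpha-F(\omega_n))/(\Omega-\omega_n)$ is a weighted average
of the corresponding values $M(\sigma0)=2M(\sigma)-M(\sigma1)$. These values
tend to $z$, so $\partial\alpha=z$.

It remains to build a martingale of this kind with $z\notin\FF(h)$.

\begin{enumerate}
\item
Let $L_0=1$. Given $L_e$, search for $k_e$ such that the numbers
$\eps_e=4\cdot2^{-k_e}$ and $m_e=e\,h(k_e)+2$ satisfy
$$ \eps_e\le L_e \qquad\mbox{and}\qquad m_e\eps_e^2\le2^{-e}L_e^2. $$
The search ends because $h(k)/4^k\to0$. Put $L_{e+1}=\eps_e/16$. All the
numbers $L_e$ and $\eps_e$ are powers of $2$.

\item
Let $y_e(\sigma)$ be the last rational printed by the $e$-th oracle machine in
$|\sigma|$ steps with oracle $\sigma$, if there is one. We define a martingale
$M_e$ that starts at $0$. Say that $e$ {\em acts} at $\sigma$ if
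\begin{itemize}
\item $|\sigma|\ge e$ and $|M_e(\sigma)|<L_e$,
\item $e$ acted at fewer than $m_e$ proper prefixes of $\sigma$, and
\item $y_e(\sigma)$ is within $\eps_e/4$ of the set
$M_e(\sigma)+2\eps_e{\mathbb Z}$.
\end{itemize}
If $e$ acts, put $M_e(\sigma1)=M_e(\sigma)+\eps_e$ and
$M_e(\sigma0)=M_e(\sigma)-\eps_e$. Otherwise the value stays unchanged.

\item
We have $|M_e|\le L_e$, and $M_e$ is eventually constant along every infinite
sequence. So $M=\sum_eM_e$ is a bounded computable martingale with rational
values, and $M(\Omega\res n)$ converges to some $z$.

\item
Along a random sequence, the final value of $M_e$ has second moment at most
$m_e\eps_e^2$. So the effectively open set of sequences along which $|M_e|$
reaches $L_e$ has measure at most $2^{-e}$. Since $\Omega$ is random, for all
large $e$ the value $|M_e|$ stays below $L_e$ along $\Omega$.

\item
Suppose that $y$ is a $\emptyset'$-computable sequence of rationals with limit
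$z$, and that $N_{2^{-k}}(y)\le c\,h(k)$ for all large $k$. Choose a large
index $e\ge c$ of a machine that prints $y$ with oracle $\Omega$. Between two
consecutive actions of $e$ along $\Omega$, the value of $M_e$ changes by
$\pm\eps_e$. Hence $y_e$ changes by at least $\eps_e/2>2^{-k_e}$. It follows
that $e$ acts at most $c\,h(k_e)+1<m_e$ times.

\item
Let $\mu$ be the final value of $M_e$ along $\Omega$. The first two conditions
for acting hold at all long prefixes of $\Omega$, so the third eventually
fails forever. Thus the distance from $z$ to $\mu+2\eps_e{\mathbb Z}$ is at
least $\eps_e/4$. But the martingales $M_i$ with $i<e$ take their values in
$2\eps_e{\mathbb Z}$, and those with $i>e$ contribute at most
$2L_{e+1}=\eps_e/8$ in absolute value. This is a contradiction. \qed
\end{enumerate}

\section*{Reals That Are Not Derivatives}

We prove Theorem~4. Say that a function {\em crosses} $[a,b]$ at least $m$
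times if there are $m+1$ points, in increasing order, at which its values are
alternately below $a$ and above $b$. We use one more known
result~\cite{Bishop}.
\begin{quote}
{\bf Bishop's inequality:} let $T$ preserve a probability measure, and let $f$
be integrable. The expected number of upcrossings of $[a,b]$ by the averages
$\frac1n\sum_{i<n}f(T^ix)$ is at most $\frac1{b-a}\int(f-a)^+$.
\end{quote}
Apply this on the circle, with $Tx=x-1/N$ and $f(x)=N\int_{x-1/N}^xg$. The
$n$-th average is $R_xg(x-n/N)$ whenever $n/N\le x$. The number of crossings
is at most one more than twice the number of upcrossings. Let $N\to\infty$,
and use continuity and Fatou's lemma. For $0\le a<b$, we obtain
\begin{equation}\label{cross}
\int_0^1(\mbox{number of crossings of $[a,b]$ by $R_xg$})\,dx
\le1+\frac{2}{b-a}\int|g|.
\end{equation}

\begin{enumerate}
\item
There is a uniformly computable list of d.c.e.\ approximations
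$\alpha^e_s\to\alpha^e$ in which the $e$-th has variation at most $e$, and
every d.c.e.\ real occurs infinitely often as a limit. To obtain it, start at
$0$ and copy the outputs of the $e$-th machine. Repeat the last value while
waiting, and stop changing if the variation would exceed $e$. Let $r^e$ be the
error ratio of $\alpha^e_s$, and let $g_e$ be the function~(\ref{slope}).

\item
Choose computably $k_0,k_1,\dots$, with $k_{e+1}\ge k_e+3$, such that the
numbers $\eps_e=2^{-k_e}$ and $m_e=4^e(6e+1)/\eps_e$ satisfy
$$ \sum_{i\le e}2^i(m_i+1)\le h(k_e). $$
This is possible because $h(k)/2^k$ is unbounded. Note that
$\sum_{i>e}\eps_i\le\eps_e/7$. For a string $\rho$ of length $e$, put
$b_\rho=\sum_{i<e}\rho(i)\eps_i$ and
$I_\rho=[b_\rho+\eps_e/3,\;b_\rho+2\eps_e/3]$.

\item
Consider the set of $x\in(0,\Omega)$ for which $R_xg_e$ crosses some $I_\rho$
with $|\rho|=e$ more than $m_e$ times. It is effectively open, uniformly in
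$e$, and by~(\ref{cross}) its measure is at most $2^{-e}$. As in the proof of
Theorem~2, the covering lemma shows that for all large $e$, the sequence $r^e$
crosses each of these intervals at most $m_e$ times.

\item
Using $\emptyset'$, compute a rational $q^e_s$ within
$\min(2^{-s},\eps_e/12)$ of $r^e_s$. For each $\rho$ of length $e$, maintain a
bit $B_\rho$, initially $0$. At stage $s\ge e$, set it to $1$ if
$q^e_s<b_\rho+\eps_e/4$, and to $0$ if $q^e_s>b_\rho+3\eps_e/4$. Refuse any
change after the first $m_e+1$. By the previous step, no change is refused
when $e$ is large.

\item
At stage $s$, define $A_s(e)$ recursively as the current value of $B_\rho$
for $\rho=A_s(0)\cdots A_s(e-1)$. Put $z_s=\sum_eA_s(e)\eps_e$. This is a
$\emptyset'$-computable sequence of rationals. Every bit settles, so $A_s$
converges to some $A$, and $z_s$ converges to $z=\sum_eA(e)\eps_e$. If
$k_e\le k<k_{e+1}$, then a change of more than $2^{-k}$ in $z_s$ requires a
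change in some $B_\rho$ with $|\rho|\le e$. Hence the number of
$2^{-k}$-fluctuations is at most $h(k_e)\le h(k)$, and $z\in\FF(h)$.

\item
Suppose that $z=\partial\alpha^e$, where we may take $e$ large. Then
$q^e_s\to z$. Let $\rho=A(0)\cdots A(e-1)$. If $A(e)=0$, then
$z\le b_\rho+\eps_e/7$, so $B_\rho$ ends at $1$. If $A(e)=1$, then
$z\ge b_\rho+\eps_e$, so $B_\rho$ ends at $0$. Both cases contradict the
definition of $A(e)$. \qed
\end{enumerate}

Theorems~3 and~4 together show that the range of $\partial$ is not of the form
$\FF(h)$: by Theorem~4 we would have $h(k)=O(2^k)$, and then Theorem~3 would
apply. An exact description of the range must therefore use more than a
computable bound on the number of fluctuations. We do not have such a
description.

\end{document}
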